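\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Fan}{{\rm Fan}}
\newcommand{\UOP}{{\rm UOP}}

\begin{document}

\title{Planar Ramsey graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
 A graph is {\it planar unavoidable} if some planar graph contains a monochromatic copy of it however its edges are colored red and blue.
 Axenovich, Schade, Thomassen and Ueckerdt showed that paths, generalized brooms, trees of radius at most~$2$ and the $4$-cycle have this property, and that for paths the host graph can be outerplanar.
 We give a short, self-contained proof of their theorem.
 Paths come from an induction whose step is decided by the color of one edge, the other trees from a greedy embedding, and the $4$-cycle from an alternation rule.
\end{abstract}

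\section{Introduction}

Write $G\rightarrow H$, and say that $G$ {\it arrows} $H$, if every red/blue coloring of the edges of $G$ has a monochromatic copy of $H$.
By Ramsey's theorem~\cite{R}, every graph is arrowed by a large complete graph.
Axenovich, Schade, Thomassen and Ueckerdt~\cite{ASTU} asked what remains of this when the host must be planar.
They call $H$ {\it planar unavoidable} if a planar graph arrows it, and {\it outerplanar unavoidable} if an outerplanar graph does.
They observed that only bipartite outerplanar graphs can be planar unavoidable.

Their main theorem goes in the other direction.
A {\it generalized broom} is a tree obtained from a path by attaching any number of new leaves to one of its vertices.

\begin{theorem}[\cite{ASTU}]\label{main}
 Paths, generalized brooms, trees of radius at most~$2$ and the cycle $C_4$ are planar unavoidable.
 Paths are also outerplanar unavoidable.
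\end{theorem}

The radius cannot be raised to~$3$, as is shown in the same paper.
Ma, Tang and Yu~\cite{MTY} later determined the graphs of radius~$2$ that are arrowed by iterated triangulations, taking the case of $C_4$ from~\cite{ASTU}.
Related questions are studied by Goetze~\cite{G} and by Baldacchino, Caro and Mifsud~\cite{BCM}.

We prove all of Theorem~\ref{main} without using any earlier result.
The proof compares with that of~\cite{ASTU} as follows.

\begin{itemize}
 \item For paths in outerplanar graphs, the original proof uses vertex ranks, a distance estimate, the blue components, a lexicographic order on edges, and a pigeonhole argument on pairs of path lengths.
 We keep its idea of following an edge whose ends are not connected in blue, and replace the rest by one short induction.
 Hosts built from fans are familiar from the analogous problem for vertex colorings, see for example~\cite{BHS}.

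 \item For trees of radius~$2$, the original proof first treats two stars with a common leaf set, then finds a monochromatic $K_{2,k}$ on each edge, and then distinguishes cases according to the colors of these graphs.
 We use one greedy observation to find a vertex of large degree with few edges of either color, which is absurd.
 Vertices with few edges of one color are also exploited in~\cite{MTY}, and in~\cite{ASTU} for brooms.
 Our argument for brooms is the one from~\cite{ASTU}, run in a sparser host.

 \item For $C_4$, the host graph, the choice of five spine vertices and observation~\eqref{cell} below are taken from~\cite{ASTU}.
 The nested case analysis there is replaced by a rule that determines the color of every edge between those five vertices.
\end{itemize}

The host graphs are described in Section~\ref{definitions}, and Theorem~\ref{main} is proved in Section~\ref{proof}.
Section~\ref{conclusions} contains remarks and questions.

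\section{Definitions}\label{definitions}

The path and the cycle with $n$ vertices are $P_n$ and $C_n$.
The {\it length} of a path is its number of edges.
A {\it coloring} is always a red/blue coloring of edges, and a {\it red neighbor} of a vertex is one joined to it by a red edge.
Every notion defined for red is also used for blue.

\medskip
\noindent
{\bf Iterated fan $\Fan_n(i)$:}\\
Fix $n\geq 1$.
Each graph $\Fan_n(i)$ comes with an ordered pair $(u,v)$ of adjacent vertices, its {\it base}.
The graph $\Fan_n(1)$ is the single edge $uv$.
To build $\Fan_n(i+1)$, take a path $w_0w_1\dots w_n$ with $w_0=v$ and a further vertex $u$ adjacent to all of $w_0,\dots,w_n$.
Then, for $j=0,\dots,n-1$, attach a copy $A_j$ of $\Fan_n(i)$ whose base is $(w_j,w_{j+1})$ and whose other vertices are new.
By induction, every iterated fan has an outerplanar drawing with $uv$ on the outer face: draw the cycle $uw_0\dots w_n$ with its chords inside, and draw each $A_j$ outside it, along $w_jw_{j+1}$.

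\medskip
\noindent
{\bf Extension $G^+$:}\\
Fix $k\geq 1$.
The graph $G^+$ arises from $G$ by adding, for every edge $xy$ of $G$, a set of $4k$ new vertices adjacent to $x$ and $y$ only.
These can be drawn alongside $xy$, so $G^+$ is planar if $G$ is.
Every non-isolated vertex of $G$ has at least $4k$ neighbors in $G^+$.

\medskip
\noindent
{\bf Heavy and light vertices:}\\
A vertex of a colored graph is {\it red-heavy} if it has at least $k$ red neighbors, and {\it red-light} otherwise.
A vertex that is light in both colors has degree less than $2k$.
Below, $k$ is the number of vertices of the tree to be found.
While a red copy of that tree is being built, fewer than $k$ vertices are in use, so a missing leaf can always be added at a red-heavy vertex.
We refer to this as adding leaves {\it greedily}.

\medskip
\noindent
{\bf Fish $F$ and filled fish $F^*$:}\\
The {\it fish} $F$ consists of an edge $xy$ and a path $s_1\dots s_{15}$, the {\it spine}, all of whose vertices are adjacent to $x$ and to $y$.
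Draw the spine horizontally, with $x$ above it, $y$ below it, and $xy$ passing around one end.
The triangles $xs_is_{i+1}$ and $ys_is_{i+1}$ then bound faces, and we call them {\it cells}.
The planar graph $F^*$ is obtained by placing in each cell a new vertex adjacent to its three corners.

\section{Proof of Theorem~\ref{main}}\label{proof}

We prove one lemma for each family in the theorem.

\begin{lemma}\label{path}
 For every $n\geq 1$ we have $\Fan_n(n+1)\rightarrow P_{n+1}$.
 Hence paths are outerplanar unavoidable.
\end{lemma}
\begin{proof}
 We show the following by induction on $i$.
 \begin{quote}
  If a coloring of $\Fan_n(i)$, with base $(u,v)$, has no blue path of length~$n$, then it has a blue path between $u$ and $v$ or a red path of length~$i$ starting at~$u$.
 \end{quote}
 For $i=1$ the edge $uv$ is such a path.
 Now color $\Fan_n(i+1)$ with no blue path of length~$n$.
 If every $A_j$ contained a blue path from $w_j$ to $w_{j+1}$, these paths would concatenate to a blue path of length at least~$n$.
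 So there is a least $j$ for which $A_j$ contains no such path.
 Then $A_0,\dots,A_{j-1}$ provide a blue path $B$ from $v$ to $w_j$, which is just the vertex $v$ if $j=0$.
 By induction, $A_j$ contains a red path $R$ of length~$i$ starting at $w_j$.
 Neither path contains $u$.
 The edge $uw_j$ extends $B$ if it is blue and extends $R$ if it is red, and this completes the induction.

 In the step with $i=n$, the path $R$ has length~$n$.
 Thus every coloring of $\Fan_n(n+1)$ has a blue or a red path of length~$n$.
\end{proof}

\begin{lemma}\label{broom}
 Generalized brooms are planar unavoidable.
\end{lemma}
\begin{proof}
 Let $H$ have $k$ vertices and consist of a path $Q$ with leaves attached to $c\in V(Q)$.
 By Lemma~\ref{path} there is a planar graph $G$ with $G\rightarrow P_{4k+1}$.
 Suppose that $G^+$ has a coloring with no monochromatic $H$.
 Then the middle vertex of a monochromatic path of length $2k$ is light in the color of that path.
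 Otherwise we could lay $Q$ along the path, with $c$ at the middle vertex, and add the leaves greedily.

 Let $v_0\dots v_{4k}$ be a monochromatic path in $G$, say red.
 Then $v_k,\dots,v_{3k}$ are red-light.
 So for $k\leq i<3k$, one of the $4k$ vertices added for the edge $v_iv_{i+1}$, say $p_i$, is a blue neighbor of both $v_i$ and $v_{i+1}$.
 The blue path $v_kp_kv_{k+1}\dots p_{3k-1}v_{3k}$ shows that $v_{2k}$ is blue-light as well.
 But $v_{2k}$ has degree at least $4k$, a contradiction.
\end{proof}

\begin{lemma}\label{radius}
 Trees of radius at most~$2$ are planar unavoidable.
\end{lemma}
\begin{proof}
 Let $H$ be a tree with $k$ vertices, all within distance~$2$ of a vertex $c$.
 Put $G_0=K_2$ and $G_{i+1}=G_i^+$, and suppose that $G_4$ has a coloring with no monochromatic $H$.
 The following two statements hold in $G_4$, also with the colors exchanged.
 \begin{itemize}
  \item[(a)] Fewer than $k$ of the red neighbors of any vertex $v$ are red-heavy.
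  \item[(b)] Fewer than $2k$ of the neighbors of a blue-light vertex are red-heavy.
 \end{itemize}
 If (a) failed, we could place $c$ at $v$, place the neighbors of $c$ at red-heavy red neighbors of $v$, and add the remaining leaves greedily.
 Statement (b) follows from~(a), since a blue-light vertex has fewer than $k$ blue neighbors.

 A vertex of $G_0$ is incident with $k$ edges of $G_1$ of one color, say blue.
 By (a), one of them leads to a blue-light vertex $x$.
 By (b), some neighbor $y$ of $x$ in $G_2$ is red-light.
 Of the $4k$ vertices of $G_3$ added for the edge $xy$, fewer than $2k$ are red-heavy and fewer than $2k$ are blue-heavy, by (b) applied to $x$ and to $y$.
 So one of them is light in both colors.
 But its degree in $G_4$ is at least $4k$, a contradiction.
\end{proof}

\begin{lemma}\label{cycle}
 We have $F^*\rightarrow C_4$.
 Hence $C_4$ is planar unavoidable.
\end{lemma}
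\begin{proof}
 Suppose that $F^*$ has a coloring with no monochromatic $C_4$, say with $xy$ red.
 Call a monochromatic path of length~$2$ a {\it link}.
 No two vertices are joined by three links, since two of these would have the same color and form a $C_4$.
 It follows that
 \begin{equation}\label{cell}
  \parbox{0.8\textwidth}{no monochromatic cell has all three pairs of its corners joined in $F$ by links of the other color.}
 \end{equation}
 Indeed, each pair would have a second link through the remaining corner.
 The vertex inside the cell has two edges of the same color, so it would give some pair a third link.

 At most two spine vertices lie on links between $x$ and $y$.
 So there are five consecutive spine vertices, which we rename $s_1,\dots,s_5$, such that each $s_i$ has one red neighbor $r_i$ and one blue neighbor $b_i$ in $\{x,y\}$.
 For $1\leq i\leq 4$,
 \begin{equation}\label{rule}
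  s_is_{i+1} \text{ is red if and only if } r_i=r_{i+1}.
 \end{equation}
 For a red edge with $r_i\neq r_{i+1}$ would lie on the red $4$-cycle $r_is_is_{i+1}r_{i+1}$.
 A blue edge with $r_i=r_{i+1}$ would lie in the blue cell $b_is_is_{i+1}$, whose corners are all red neighbors of $r_i$, contrary to~\eqref{cell}.

 If $s_{i-1}s_i$ and $s_is_{i+1}$ had the same color for some $i\in\{2,3,4\}$, then $r_{i-1}=r_{i+1}$ by~\eqref{rule}, and $s_{i-1},s_{i+1}$ would be joined by three links, through $x$, $y$ and $s_i$.
 So the colors alternate along $s_1\dots s_5$.
 Reversing this path if necessary, we may assume that $s_1s_2$, $s_2s_3$, $s_3s_4$ are blue, red, blue.
 By~\eqref{rule}, $b_1=r_2=r_3=b_4$, and by symmetry we may take this vertex to be $x$.
 Now the cell $xs_2s_3$ is red and the links $xs_1s_2$, $s_2ys_3$, $s_3s_4x$ are blue, contrary to~\eqref{cell}.
\end{proof}

Lemmas~\ref{path}--\ref{cycle} together are Theorem~\ref{main}.

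\section{Conclusions}\label{conclusions}

The host in Lemma~\ref{path} has $2+n+n^2+\dots+n^n$ vertices.
The outerplanar host $\UOP(n^2)$ of~\cite{ASTU} has $3\cdot 2^{n^2-1}$ vertices, so the shorter proof also uses a smaller graph.

Outerplanar graphs have tree-width at most~$2$, and passing from $G$ to $G^+$ preserves this bound.
Hence every tree in Theorem~\ref{main} is arrowed by a graph of tree-width at most~$2$.
These remarks suggest two questions.

\medskip
{\bf 1.} Is $P_n$ arrowed by an outerplanar graph with $2^{O(n)}$ vertices?

\medskip
{\bf 2.} Is every planar unavoidable tree arrowed by a graph of tree-width at most~$2$?

\end{document}
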